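\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\biggabs}[1]{\biggl\lvert #1\biggr\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dif}{\,\mathrm{d}}

\title[A short proof of the Hopf degree estimate]{A short proof of the Hopf degree estimate for fractional Sobolev mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the inequality
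\[
  \abs{\deg_H f}\lesssim [f]_{W^{s,\frac{4n-1}{s}}}^{\frac{4n}{s}}
\]
for smooth maps $f:\Sp^{4n-1}\to\Sp^{2n}$, which Schikorra and Van Schaftingen obtained for $s\ge 1-\frac1{4n}$. The proof covers every $s\in(0,1]$. It uses the Poisson kernel, Stokes' theorem, and the classical Sobolev inequality that settles the case $s=1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Estimates for the Brouwer degree}
For a smooth map $f:\Sp^m\to\R^\ell$ and $0<s<1$, the critical Sobolev seminorm is
\[
 [f]_s=[f]_{W^{s,\frac ms}(\Sp^m)}
 :=\biggl(\int_{\Sp^m}\int_{\Sp^m}\frac{\abs{f(y)-f(x)}^{\frac ms}}{\abs{y-x}^{2m}}\dif y\dif x\biggr)^{\frac sm},
\]
and we put $[f]_1:=\norm{Df}_{L^m(\Sp^m)}$. Bourgain, Brezis and Mironescu \cite[Theorem 0.6]{BBM05} proved that maps $f:\Sp^m\to\Sp^m$ satisfy
\begin{equation}\label{eq:BBM}
 \abs{\deg f}\le C(m,s)\,[f]_s^{\frac ms}
\end{equation}
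for every $s\in(0,1]$. Their idea is to follow the harmonic extension of $f$ inwards along each radius. The part of the radius on which the extension stays close to the target sphere contributes nothing to the degree, and on the remaining part a crude gradient bound suffices. See also \cite{BBN05}.

\subsection*{Estimates for the Hopf degree}
Let $\omega_{\Sp^{2n}}$ be the volume form of $\Sp^{2n}$, normalized to have integral one. By Whitehead's formula \cite{W47}, the Hopf degree of a smooth map $f:\Sp^{4n-1}\to\Sp^{2n}$ is the integer
\[
 \deg_H f=\int_{\Sp^{4n-1}}\eta\wedge d\eta ,
\]
where $\eta$ is any smooth $(2n-1)$-form with $d\eta=f^*\omega_{\Sp^{2n}}$. We prove the following.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $s\in(0,1]$. Every smooth map $f:\Sp^{4n-1}\to\Sp^{2n}$ satisfies
\[
 \abs{\deg_H f}\le C(n,s)\,[f]_{W^{s,\frac{4n-1}{s}}(\Sp^{4n-1})}^{\frac{4n}{s}} .
\]
\end{theorem}

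The case $s=1$ goes back to Rivi\`ere \cite[Lemma III.1]{R98}. For $s\ge1-\frac1{4n}$ this is the main theorem of Schikorra and Van Schaftingen \cite[Theorem 1.1]{SVS20}. They pass to Euclidean space and bound the Whitehead integral by the squared $\dot H^{-1/2}$ norm of $f^*\omega_{\Sp^{2n}}$. That norm is then controlled by a commutator estimate, whose proof combines duality, trace estimates, maximal functions, and the characterization and interpolation of Triebel--Lizorkin spaces. Park and Schikorra \cite{PS22} carried this method over to rational homotopy groups, again for $s$ above a threshold. The problem of a fractional estimate was raised in \cite{VS20}, and the case of small $s$ is recorded as open in \cite{PS22}. Approaches for $n=1$ were the subject of the lecture \cite{S26}, whose abstract does not state a result.

As in \cite{SVS20}, we first bound the Whitehead integral by a sum of two terms. Only part (i) of the next statement is needed for Theorem~\ref{th:main}; part (ii) is a by-product.

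\begin{theorem}\label{th:two}
Let $\omega$ be a smooth $2n$-form on $\R^{2n+1}$, let $f:\Sp^{4n-1}\to\R^{2n+1}$ be smooth, and let $\eta$ be a smooth form with $d\eta=f^*\omega$. Suppose that either
\begin{enumerate}
\item[(i)] $\abs f=1$ and $0<s\le1$, or
\item[(ii)] $\abs f\le1$ and $\frac{2n}{2n+1}<s\le1$.
\end{enumerate}
Then
\begin{equation}\label{eq:two}
 \biggabs{\int_{\Sp^{4n-1}}\eta\wedge d\eta}
 \le C(n,s,\omega)\Bigl([f]_s^{\frac{4n-1}{s}}+[f]_s^{\frac{4n}{s}}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main} from Theorem~\ref{th:two}\,{\rm(i)}]
Take for $\omega$ a smooth extension of $\omega_{\Sp^{2n}}$. We may assume that $\deg_Hf\neq0$. The left-hand side of \eqref{eq:two} is then at least $1$, so $[f]_s\ge\varepsilon(n,s)>0$. Hence the first term on the right is at most a constant times the second.
\end{proof}

To prove Theorem~\ref{th:two} we pull $\omega$ back by the harmonic extension $F$ of $f$, and we make $F^*\omega$ closed by subtracting the radial integral $\beta$ of $F^*d\omega$. Both $F^*\omega$ and $\beta$ have square zero, for reasons of dimension. Stokes' theorem therefore leaves only the cross term $F^*\omega\wedge\beta$ and one boundary term. In case (i) we can arrange that $\beta$ vanishes on each radius until $F$ moves away from the sphere. The derivatives of $F$ on that initial segment never enter the estimate, which is why no threshold for $s$ appears.

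Two remarks complete this introduction.

\begin{remark}
Section~\ref{s:ext} is a version of the argument of \cite{BBM05}, Lemma~\ref{le:sob} is the argument of \cite{R98}, and the use of integrality above is taken from \cite{SVS20}. Proposition~\ref{pr:key} combines the homotopy operator of the Poincar\'e lemma with the usual proof that $\deg_H$ is a homotopy invariant \cite[\S4 and \S17]{BT82}. Whitehead integrals of forms $\omega$ that are not closed, and their behaviour under homotopies for which $F^*d\omega$ is zero or small, appear in \cite{HST14,K21,HMS25}. What we add is the radial correction $\beta$ and the resulting identity \eqref{eq:identity}, through which the method of \cite{BBM05} applies to the Hopf degree.
\end{remark}

\begin{remark}
For $s\ge1-\frac1{4n}$, part (ii) is contained in \cite[Theorem 1.2]{SVS20}. That theorem also gives an explicit dependence on the norms of $\omega$, which we do not reproduce. The range $\frac{2n}{2n+1}\le s<1-\frac1{4n}$ was left open there, and part (ii) settles it except for its left endpoint.
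\end{remark}

\section{Degree Estimates and Harmonic Extensions}\label{s:ext}

Constants implicit in $\lesssim$ depend only on the dimensions, on $s$ and on $\omega$. Let $0<s<1$, and let $f:\Sp^m\to\R^\ell$ be smooth with $\abs f\le1$. As a substitute for $\abs{Df}$ we use the function
\[
 \lambda(x):=\biggl(\int_{\Sp^m}\frac{\abs{f(y)-f(x)}^{\frac ms}}{\abs{y-x}^{2m}}\dif y\biggr)^{\frac1m},
\]
which satisfies
\begin{equation}\label{eq:lambda}
 \int_{\Sp^m}\lambda^m=[f]_s^{\frac ms}.
\end{equation}
We write the harmonic extension of $f$ in polar coordinates, as a map on the cylinder $Z:=[0,1]\times\Sp^m$ with the product metric:
\[
 F(t,x):=\int_{\Sp^m}P\bigl((1-t)x,y\bigr)f(y)\dif y,
 \qquad
 P(z,y):=\frac{1-\abs z^2}{\abs{\Sp^m}\,\abs{z-y}^{m+1}},
\]
for $t>0$, and $F(0,\cdot):=f$. The map $F$ is smooth on $Z$, it satisfies $\abs F\le1$, and $F(1,\cdot)$ is constant.

\begin{lemma}\label{le:ext}
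For all $(t,x)\in Z$,
\[
 \abs{F(t,x)-f(x)}+t\,\abs{DF(t,x)}\lesssim\min\bigl\{1,(t\lambda(x))^s\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $t>0$ and $z=(1-t)x$. For $y\in\Sp^m$ we have $t\le\abs{z-y}$, and hence $\abs{y-x}\le2\abs{z-y}$. The formula for $P$ thus gives
\[
 t\,\abs{\nabla_zP(z,y)}\lesssim P(z,y)\lesssim\frac{t}{(t+\abs{y-x})^{m+1}} .
\]
Since $\int P(z,y)\dif y=1$ and $\int\nabla_zP(z,y)\dif y=0$, it follows that
\[
 \abs{F(t,x)-f(x)}+t\,\abs{DF(t,x)}\lesssim I:=\int_{\Sp^m}P(z,y)\,\abs{f(y)-f(x)}\dif y .
\]
Clearly $I\le2$. H\"older's inequality with the exponents $\frac ms$ and $q=\frac m{m-s}$ yields
\begin{equation}\label{eq:holder}
 I\lesssim\lambda(x)^s\,t\,\biggl(\int_{\Sp^m}\frac{\dif y}{(t+\abs{y-x})^{(m+1-2s)q}}\biggr)^{\frac1q}.
\end{equation}
Because $s<1$, we have $(m+1-2s)q>m$. The last factor is therefore at most a constant times $t^{\frac mq-(m+1-2s)}=t^{s-1}$.
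\end{proof}

For a smooth form $\omega$ on $\R^\ell$, we measure the failure of $F^*\omega$ to be closed by
\begin{equation}\label{eq:B}
 B(t,x):=\int_0^t\abs{F^*d\omega}(\tau,x)\dif\tau .
\end{equation}
If $f$ takes its values in $\Sp^k\subset\R^{k+1}$ and $\omega$ is a $k$-form, we can arrange, without changing $f^*\omega$, that
\begin{equation}\label{eq:closed}
 d\omega=0\quad\text{on }\bigl\{\xi\in\R^{k+1}:\abs\xi>\tfrac12\bigr\}.
\end{equation}
Indeed, the restriction of $\omega$ to $\Sp^k$ has top degree and is closed. We pull it back by $\xi\mapsto\xi/\abs\xi$ and multiply it by a smooth function that vanishes near $0$ and equals $1$ for $\abs\xi\ge\frac12$.

\begin{corollary}\label{co:B}
Let $k\ge1$, let $f$ take its values in $\Sp^k$, and let the $k$-form $\omega$ satisfy \eqref{eq:closed}. There is $c=c(m,k,s)>0$ such that, with $\rho(x):=c/\lambda(x)\in(0,\infty]$,
\[
 B(t,x)=0\quad\text{if }t\le\rho(x),
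 \qquad\text{and}\qquad
 B(t,x)\lesssim\lambda(x)^k\quad\text{for all }t.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{le:ext} we can choose $c$ so that $\abs{F(\tau,x)-f(x)}<\frac12$ whenever $\tau\le\rho(x)$. At such points $\abs F>\frac12$, so $F^*d\omega=0$. Everywhere else the same lemma gives $\abs{F^*d\omega}\lesssim\abs{DF}^{k+1}\lesssim\tau^{-k-1}$, and $\int_{\rho(x)}^\infty\tau^{-k-1}\dif\tau\lesssim\lambda(x)^k$.
\end{proof}

For $k=m$ and $\omega$ an extension of the normalized volume form, this is the proof of \eqref{eq:BBM}: by Stokes' theorem and \eqref{eq:lambda},
\[
 \abs{\deg f}=\biggabs{\int_ZF^*d\omega}\le\int_{\Sp^m}B(1,x)\dif x\lesssim[f]_s^{\frac ms}.
\]
The next section supplies the counterpart of this last computation for the Hopf degree.

\section{Hopf Degree Estimates}\label{s:hopf}

From now on $m=4n-1$. We use the classical Sobolev inequality for differential forms, see \cite[Theorem 1.1]{GT06}: if $1<p,q<\infty$ and $\frac1p-\frac1q\le\frac1m$, then every smooth form $\zeta$ on $\Sp^m$ of degree less than $m$ satisfies
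\begin{equation}\label{eq:sobolev}
 \inf_\gamma\,\norm{\zeta-\gamma}_{L^q(\Sp^m)}\le C(m,p,q)\,\norm{d\zeta}_{L^p(\Sp^m)},
\end{equation}
where $\gamma$ ranges over the smooth closed forms of the same degree.

\begin{lemma}\label{le:sob}
Every smooth $(2n-1)$-form $\zeta$ on $\Sp^m$ satisfies
\[
 \biggabs{\int_{\Sp^m}\zeta\wedge d\zeta}\lesssim\norm{d\zeta}_{L^{\frac m{2n}}(\Sp^m)}^2 .
\]
\end{lemma}

\begin{proof}
By Stokes' theorem, the integral equals $\int_{\Sp^m}(\zeta-\gamma)\wedge d\zeta$ for every closed $\gamma$. The exponents $p=\frac m{2n}$ and $q=\frac m{2n-1}$ satisfy $\frac1p+\frac1q=1$ and $\frac1p-\frac1q=\frac1m$. Apply H\"older's inequality and \eqref{eq:sobolev}.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{pr:key}
Let $\omega$ be a smooth $2n$-form on $\R^{2n+1}$, and let $F:Z\to\R^{2n+1}$ be a smooth map such that $F(0,\cdot)=f$ and $F(1,\cdot)$ is constant. If $\eta$ is smooth with $d\eta=f^*\omega$, and $B$ is given by \eqref{eq:B}, then
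\[
 \biggabs{\int_{\Sp^m}\eta\wedge d\eta}
 \lesssim\int_Z\abs{F^*\omega}\,B+\norm{B(1,\cdot)}_{L^{\frac m{2n}}(\Sp^m)}^2 .
\]
\end{proposition}

\begin{proof}
Write $F^*\omega=a_t+dt\wedge b_t$, where $a_t$ and $b_t$ are forms on $\Sp^m$. Then $a_0=d\eta$ and $a_1=0$. If $d_x$ denotes the exterior derivative on $\Sp^m$, we have
\[
 F^*d\omega=d_xa_t+dt\wedge(\partial_ta_t-d_xb_t).
\]
Define
\[
 \zeta_t:=\eta+\int_0^tb_\tau\dif\tau,
 \qquad
 \beta_t:=\int_0^t(\partial_\tau a_\tau-d_xb_\tau)\dif\tau=a_t-d_x\zeta_t ,
\]
and regard these families as forms $\zeta$ and $\beta$ on $Z$ that do not contain $dt$. Then
\begin{equation}\label{eq:facts}
 \abs\beta\le B,\qquad d_x\zeta_1=-\beta_1 ,
\end{equation}
and on $Z$ we have
\[
 d\zeta=d_x\zeta_t+dt\wedge b_t=F^*\omega-\beta .
\]
The forms $\omega\wedge\omega$ and $\beta_t\wedge\beta_t$ have degree $4n$ and live on $\R^{2n+1}$ and $\Sp^{4n-1}$ respectively, so both are zero. Since forms of even degree commute,
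\[
 d(\zeta\wedge d\zeta)=(F^*\omega-\beta)\wedge(F^*\omega-\beta)=-2\,F^*\omega\wedge\beta .
\]
As $\zeta_0=\eta$, Stokes' theorem on $Z$ gives
\begin{equation}\label{eq:identity}
 \int_{\Sp^m}\eta\wedge d\eta=2\int_ZF^*\omega\wedge\beta+\int_{\Sp^m}\zeta_1\wedge d_x\zeta_1 .
\end{equation}
Apply Lemma~\ref{le:sob} to $\zeta_1$ and use \eqref{eq:facts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}\,{\rm(i)}]
If $s=1$, apply Lemma~\ref{le:sob} to $\eta$ and note that $\abs{d\eta}\lesssim\abs{Df}^{2n}$.

Let $s<1$. We may assume \eqref{eq:closed}, and we let $F$ be the harmonic extension. Lemma~\ref{le:ext} gives $\abs{F^*\omega}\lesssim\abs{DF}^{2n}\lesssim t^{-2n}$. By Corollary~\ref{co:B} with $k=2n$, we have $B(1,x)\lesssim\lambda(x)^{2n}$ and
\[
 \int_0^1\abs{F^*\omega}(t,x)\,B(t,x)\dif t
 \lesssim\lambda(x)^{2n}\int_{\rho(x)}^\infty\frac{\dif t}{t^{2n}}
 \lesssim\lambda(x)^{4n-1}.
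\]
Proposition~\ref{pr:key} now yields
\begin{equation}\label{eq:final}
 \biggabs{\int_{\Sp^m}\eta\wedge d\eta}
 \lesssim\int_{\Sp^m}\lambda^m+\biggl(\int_{\Sp^m}\lambda^m\biggr)^{\frac{4n}m},
\end{equation}
which is \eqref{eq:two} by \eqref{eq:lambda}.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Unconstrained Maps and Sharpness}\label{s:sharp}

If $f$ does not take its values in the sphere, $B$ need not vanish near $t=0$. We use instead the full gradient bound of Lemma~\ref{le:ext}.

\begin{proof}[Proof of Theorem~\ref{th:two}\,{\rm(ii)}]
The case $s=1$ follows from Lemma~\ref{le:sob} as before. Let $\frac{2n}{2n+1}<s<1$ and $j\in\{2n,2n+1\}$, so that $j>1$ and $j(1-s)<1$. By Lemma~\ref{le:ext} and the substitution $u=t\lambda(x)$,
\[
 \int_0^1\abs{DF(t,x)}^j\dif t
 \lesssim\lambda(x)^{j-1}\int_0^\infty\frac{\min\{1,u^{js}\}}{u^j}\dif u
 \lesssim\lambda(x)^{j-1}.
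\]
Hence $B\lesssim\lambda^{2n}$ and $\int_0^1\abs{F^*\omega}\dif t\lesssim\lambda^{2n-1}$, and Proposition~\ref{pr:key} again gives \eqref{eq:final}.
\end{proof}

The examples in \cite[Section 4]{SVS20} show how far these statements are optimal. By \cite[Lemma 4.2]{SVS20}, for each integer $k\ge1$ there is a smooth map $f_k:\Sp^{4n-1}\to\Sp^{2n}$ with $\deg_Hf_k=2k^2$ and $\abs{Df_k}\lesssim k^{\frac1{2n}}$. For these maps $\lambda\lesssim k^{\frac1{2n}}$ as well, so $[f_k]_s^{4n/s}\lesssim k^2$. Thus the exponent in Theorem~\ref{th:main} cannot be lowered for any $s\in(0,1]$. Multiplying such maps by small constants, Schikorra and Van Schaftingen also show that \eqref{eq:two} can fail for maps with $\abs f\le1$ when $s<\frac{2n}{2n+1}$ \cite[Proposition 4.3]{SVS20}. Our argument does not decide whether Theorem~\ref{th:two}\,(ii) holds at $s=\frac{2n}{2n+1}$.

\begin{thebibliography}{99}

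\bibitem{BT82}
R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics 82, Springer, New York, 1982.

\bibitem{BBM05}
J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{Lifting, degree, and distributional Jacobian revisited}, Comm. Pure Appl. Math. \textbf{58} (2005), 529--551.

\bibitem{BBN05}
J.~Bourgain, H.~Brezis and H.-M. Nguyen, \emph{A new estimate for the topological degree}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 787--791.

\bibitem{GT06}
V.~Gol'dshtein and M.~Troyanov, \emph{Sobolev inequalities for differential forms and $L_{q,p}$-cohomology}, J. Geom. Anal. \textbf{16} (2006), 597--631; arXiv:math/0506065.

\bibitem{HMS25}
P.~Haj{\l}asz, J.~Mirra and A.~Schikorra, \emph{H\"older continuous mappings, differential forms and the Heisenberg groups}, arXiv:2503.11506.

\bibitem{HST14}
P.~Haj{\l}asz, A.~Schikorra and J.~T. Tyson, \emph{Homotopy groups of spheres and Lipschitz homotopy groups of Heisenberg groups}, Geom. Funct. Anal. \textbf{24} (2014), 245--268.

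\bibitem{K21}
L.~Kumanduri, \emph{Quantitative nullhomotopy and the Hopf invariant}, arXiv:2106.01456.

\bibitem{PS22}
W.~Park and A.~Schikorra, \emph{Quantitative estimates for fractional Sobolev mappings in rational homotopy groups}, arXiv:2207.04207.

\bibitem{R98}
T.~Rivi\`ere, \emph{Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$}, Comm. Anal. Geom. \textbf{6} (1998), 427--483.

\bibitem{S26}
A.~Schikorra, \emph{Quantitative topology in Hoelder- and fractional Sobolev-spaces}, abstract of a lecture based on joint works with A.~Grzela, K.~Mazowiecka and J.~Van Schaftingen, Toulouse, 5 June 2026, \url{https://indico.math.cnrs.fr/event/15317/contributions/15156/}.

\bibitem{SVS20}
A.~Schikorra and J.~Van Schaftingen, \emph{An estimate of the Hopf degree of fractional Sobolev mappings}, Proc. Amer. Math. Soc. \textbf{148} (2020), 2877--2891; arXiv:1904.12549.

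\bibitem{VS20}
J.~Van Schaftingen, \emph{Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps}, Adv. Nonlinear Anal. \textbf{9} (2020), 1214--1250; arXiv:1811.01706.

\bibitem{W47}
J.~H.~C. Whitehead, \emph{An expression of Hopf's invariant as an integral}, Proc. Nat. Acad. Sci. U.S.A. \textbf{33} (1947), 117--123.

\end{thebibliography}

\end{document}
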